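\documentclass[12pt,nofootinbib,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title{Localized nonsingular lumps on piecewise-Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary vacuum spacetimes whose metric is smooth everywhere and Lorentzian except on a spatially compact surface. We show that a degeneracy plane can end on an edge while the metric and the Riemann tensor remain smooth. This gives nonsingular, geodesically complete lumps on $\R^4$ that are degenerate only on a disc and are exactly Kerr outside a ball, for any mass and spin. We then determine all the gravitational fields that lumps can have, within the class that is locally pulled back from ordinary solutions. An asymptotically flat stationary vacuum field belongs to a lump on $\R^4$ if and only if it has a mirror plane. It belongs to a lump on some orientable space if and only if it has an orientation-reversing symmetry. We also give a solution in which an ordinary star turns into a lump, within a bounded region and in a finite time.
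\end{abstract}

\maketitle

\section{Introduction}

General relativity has no particle-like vacuum solutions. A stationary, asymptotically flat vacuum spacetime with no horizon and no singularity is flat \cite{EP,Lich,And}. This theorem takes the metric to be nondegenerate, and Holdom \cite{Hol,Hol2} has explored what happens when a smooth metric is allowed to degenerate on hypersurfaces. Among his piecewise-Lorentzian solutions is a static vacuum lump on $\R^4$, with curvature invariants that are finite and that decay in every direction. But this lump is not an isolated object. Its three degeneracy planes run out to infinity, and its metric does not approach the Schwarzschild form. For this reason \cite{Hol} leaves open how a single lump could arise from a local process.

Compact degeneracy surfaces are known when space has nontrivial topology. Klinkhamer's defect \cite{Kl1,Kl2} has a Schwarzschild exterior and lives on $\R P^3$ with a point removed. The degenerate wormholes of \cite{Kl3,Dim} have two asymptotic regions. As far as we know there has been no localized vacuum solution of this kind on $\R^4$, and no criterion for which exterior fields can occur. We shall supply both.

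The new ingredient is a degeneracy plane with an edge. We find a smooth metric that is degenerate on a disc and nowhere else. Its Riemann tensor is smooth, it solves $G_{\mu\nu}=0$ everywhere, and outside a ball it is any prescribed stationary vacuum field with a mirror plane. In particular it can be the Kerr field with any mass and spin. These lumps are geodesically complete. A time-dependent version starts as an ordinary star and ends as a lump, with nothing changing outside a fixed ball.

We shall also show that the mirror plane is necessary on $\R^4$. Other topologies help only slightly: lens spaces accommodate the remaining fields that have an orientation-reversing symmetry, and a chiral field cannot be the exterior of any lump. Finally, the edge is not a mere convenience. If the degeneracy is of finite order and comes from smooth folding maps, as it does for the lump of \cite{Hol}, then the classical theorem survives on $\R^4$.

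Two older ideas enter the construction. Degenerate solutions can be made by pulling back ordinary ones \cite{Hor,Dim}. Disc sources can be made by cutting a symmetric solution along a flat \cite{BL} or curved \cite{PL} surface and reflecting. Our additions are the smooth ending of the degeneracy surface and the converse statements.

The next section defines the lumps and states the results, and the one after it deals with symmetries. Two sections then give the solutions, and another shows that there are no further exteriors. We close with geodesics, formation and the relation to thin shells. Newton's constant is set to one.

\section{The class of metrics}\label{s:class}

We consider stationary metrics on $\R\times S$,
\begin{align}
ds^2=-f(dt+A)^2+h,\qquad F=dA,\label{e:met}
\end{align}
where $f>0$, $A$ and $h$ are a smooth function, one-form and symmetric tensor on a 3-manifold $S$. Data $(h,f,F)$ on a connected manifold $V$ form an \emph{ordinary solution} if $h$ is positive definite and (\ref{e:met}) is Ricci-flat. We call it flat if $f$ is constant, $F=0$ and $h$ is flat.

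An \emph{exterior} is an ordinary solution on a neighborhood of $\{r\ge R_0\}\subset\R^3$ for which $h_{ij}-\delta_{ij}$, $f-1$ and $A_i$ are $O(1/r)$, with each derivative gaining a further power of $1/r$. Only its form near infinity matters, so $R_0$ may be increased and the asymptotic coordinates changed. We assume throughout that the exterior is not flat.

A \emph{lump} is a metric (\ref{e:met}) on a connected orientable $S$ without boundary that has the following properties.
\begin{itemize}
\item[(i)] Outside a compact set, $S$ is an exterior.
\item[(ii)] $h$ is positive definite except on a compact set $D$. Apart from a finite union $D_1$ of compact curves and points, $D$ is a smooth embedded surface, and $h$ is positive definite on its tangent planes.
\item[(iii)] Every point of $S$ has a neighborhood $U$ and a $C^1$ map $\Phi:U\to V$ into an ordinary solution, such that $(h,f,F)$ is the pullback by $\Phi$ of the data on $V$.
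\end{itemize}

Property (ii) says that the degeneracy hypersurface $\R\times D$ is timelike and localized. Property (iii) is the mechanism that makes the known solutions nonsingular. The Type 3a vacuum metric of \cite{Hol}, for example, is the pullback of a Kasner-type metric by $(x,y,z)\mapsto(a(x),b(y),c(z))$. The defect of \cite{Kl1}, when it lies outside the Schwarzschild radius, has all three properties.

Off $D$ the map $\Phi$ is a local isometry, so $G_{\mu\nu}=0$ there. By a curvature invariant we mean a contraction of Riemann tensors and their covariant derivatives with the metric. By (i) and (iii) every such invariant is bounded and extends continuously across $D$. In the lumps that we construct the invariants are smooth, and so is $R_{\mu\nu\rho\sigma}$. The equation $G_{\mu\nu}=0$ then holds on $D$ as well.

We shall see in Sec.~\ref{s:sym} that the symmetries of an exterior form a closed subgroup $\cG$ of $O(3)$. By a reflection we always mean a reflection in a plane. The results are as follows.
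\begin{itemize}
\item[(A)] \emph{An exterior belongs to a lump with $S=\R^3$ if and only if $\cG$ contains a reflection. In that case $D$ can be taken to be one disc. The condition is necessary for every simply connected $S$.}
\item[(B)] \emph{An exterior belongs to some lump if and only if $\cG$ contains an element of determinant $-1$.}
\item[(C)] \emph{There is no lump on a simply connected $S$ for which the maps $\Phi$ are all smooth and $\det h$ has a nonzero Taylor series at every point.}
\end{itemize}

\section{Symmetries}\label{s:sym}

A \emph{local symmetry} is a local diffeomorphism between ordinary solutions that preserves $(h,f,F)$. Let $T_1,T_2,\dots$ be a list of the tensors $f-1$, $F$, the Riemann tensor of $h$, and all their covariant derivatives. The \emph{jet} $J(e)$ of an orthonormal frame $e$ is the sequence of all their components in that frame. Jets are given the product topology.

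Ordinary solutions are analytic \cite{MzH}. We use three standard consequences \cite{KN,Nom,Gro}.
\begin{itemize}
\item[(S1)] Two frames have the same jet if and only if a local symmetry takes one to the other. A solution with a vanishing jet is flat.
\item[(S2)] A local symmetry taking $q$ to $q'$ extends to any geodesic ball about $q$ whose radius is below the injectivity radii at $q$ and $q'$. It can therefore be continued along a path as long as the image stays in a compact set.
\item[(S3)] The infinitesimal local symmetries at a point form an algebra whose dimension is constant on $V$. If it is zero, the frames with any given jet form a discrete set.
\end{itemize}

On an exterior define $\kappa=\sum_n2^{-n}\min(1,|T_n|)$. This function is continuous, invariant and positive, and it tends to zero at infinity. Choose $R_1>R_0$ so that the values of $\kappa$ on $r\ge R_1$ are below its minimum on $r=R_0$. Choose $\delta>0$ below its minimum on $R_0\le r\le R_1$. Let $\Omega$ be the unbounded component of $\{\kappa<\delta\}$, so that $\Omega\subset\{r>R_1\}$.

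Suppose that a local symmetry $\varphi$ takes a point of $\Omega$ to a point of $\Omega$. When it is continued along a path in $r>R_1$, the image has finite length and cannot reach $r=R_0$, because $\kappa$ is preserved. By (S2) and simple connectivity, $\varphi$ extends to all of $r>R_1$. It maps $\Omega$ into $\Omega$, and so does its inverse. Thus \emph{every local symmetry between distant points extends to a symmetry of $\Omega$}.

Let $\cG$ be the group of these symmetries. It is a closed group of isometries of a connected Riemannian manifold, and its orbits lie in the compact level sets of $\kappa$. Hence it is a compact Lie group \cite{KN}.

The action of $\cG$ can be made linear. The first step is the usual argument for the uniqueness of asymptotic coordinates \cite{Bar}. For $\varphi\in\cG$ the derivatives of $\varphi$ and $\varphi^{-1}$ are bounded, so $|\varphi(x)|$ is comparable to $|x|$. The transformation law of the Christoffel symbols then gives $\partial^2\varphi=O(r^{-2})$. It follows that
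\begin{align}
\partial\varphi=L_\varphi+O(1/r),\qquad \varphi(x)=L_\varphi x+O(\log r),
\end{align}
uniformly on $\cG$, where $\varphi\mapsto L_\varphi\in O(3)$ is a continuous homomorphism. The Haar average $x_{\rm new}=\int_\cG L_\varphi^{-1}\varphi(x)\,d\varphi$ defines new asymptotic coordinates, and $x_{\rm new}\circ\varphi=L_\varphi x_{\rm new}$. This identifies $\cG$ with a closed subgroup of $O(3)$. Averaging $A$ over $\cG$ changes it by a closed form, which near infinity is exact and can be absorbed into $t$. So we may take the whole metric (\ref{e:met}) to be invariant under $(t,x)\mapsto(t,Lx)$ for $L\in\cG$.

We note that \emph{if $\cG$ is infinite and has an element of determinant $-1$, then it contains a reflection}. If its identity component is $SO(3)$, then $\cG=O(3)$. Otherwise that component consists of the rotations about one axis, and all of $\cG$ preserves the axis. An element of determinant $-1$ is then either a reflection in a plane through the axis, or a rotation about the axis followed by the equatorial reflection. In the second case the rotation can be undone within $\cG$. For axisymmetric fields the conditions in (A) and (B) therefore coincide.

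\section{Planes with an edge}\label{s:edge}
\subsection{The metric}

Let $\hat g$ be an exterior metric in coordinates $(t,x,y,Z)$ that is invariant under $Z\to-Z$. Put $\rho^2=x^2+y^2$, and fix a radius $R>R_0$ and a length $\ell$. We need four smooth nonnegative functions.
\begin{itemize}
\item $b(x,y)$ has compact support in $\rho<R$, and $b>\sqrt{R_0^2-\rho^2}$ for $\rho\le R_0$.
\item $\epsilon(x,y)$ vanishes for $\rho\le R$, is positive for $\rho>R$, and exceeds 2 for large $\rho$.
\item $\Theta(s)$, for $s\ge0$, is nondecreasing, with $\Theta=s$ for $s\le\frac12$ and $\Theta=1$ for $s\ge2$.
\item $\chi(s)$, for $s\ge0$, equals 1 near zero and has compact support, with $|\chi'|\max b<1$.
\end{itemize}
The metric $g$ of the lump, in coordinates $(t,x,y,z)$ on $\R^4$, is obtained from $\hat g$ by the substitution
\begin{align}
w=\Theta(z^2/\ell^2+\epsilon),\qquad \zeta=z\,w^{3/2},\qquad Z=\zeta+\sgn(z)\,b\,\chi(|\zeta|).\label{e:sub}
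\end{align}

The function $w$ vanishes exactly on the disc $D=\{z=0,\ \rho\le R\}$. Elsewhere
\begin{align}
\partial_z\zeta=w^{1/2}\big(w+\tfrac32z\,\partial_zw\big)>0,
\end{align}
and $Z$ increases with $\zeta$. So (\ref{e:sub}) is a diffeomorphism from the complement of $D$ onto the complement of the set $\{\rho\le R,\ |Z|\le b\}$. This set contains the ball $r\le R_0$, and the substitution is the identity outside a larger ball. Hence $g$ is an ordinary vacuum metric off $D$, and it equals $\hat g$ far away. It remains to examine $D$.

Near a point of $D$ with $\rho<R$ we have $|\zeta|=z^4/\ell^3$ and $\chi=1$. Since $\hat g$ is symmetric, we can replace $Z$ by $|Z|$. Then $g$ is the pullback of $\hat g$ by the smooth map
\begin{align}
\Phi(x,y,z)=\big(x,\ y,\ b+z^4/\ell^3\big).\label{e:in}
\end{align}
This is a degeneracy plane of the kind found in \cite{Hol}, with a quartic extremum.

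Near a point of the edge $\rho=R$ we have $b=0$, and $g$ is the pullback by $\Phi=(x,y,\zeta)$. This map is $C^1$ but not smooth. However,
\begin{align}
\zeta=\sqrt w\,(zw),\qquad d\zeta=\sqrt w\,\alpha,\qquad \alpha=w\,dz+\tfrac32z\,dw,\label{e:root}
\end{align}
and $zw$ and $\alpha$ are smooth. Thus any product of an even number of factors $\zeta$ and $d\zeta$ is smooth. A smooth even function of $Z$ is a smooth function of $Z^2$ \cite{Whi}, and a smooth odd function is $Z$ times an even one. So in a covariant tensor that is invariant under $Z\to-Z$, every term is a smooth function of $(x,y,Z^2)$ times an even number of factors $Z$ and $dZ$, along with factors $dt$, $dx$ and $dy$. Its pullback is therefore smooth at the edge.

This applies to $f$, $A$ and $h$, to the Riemann and Einstein tensors with lowered indices, and to all curvature invariants.\footnote{A pseudoscalar such as ${}^*\!R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ is odd in $Z$. It is bounded, but it changes sign across the disc.} The same tensors are smooth in the interior of $D$ by (\ref{e:in}). On $D$ the tensor $h$ induces the metric of the graph $Z=b$, which is positive definite. So $g$ is a lump on $\R^4$, and this proves the existence part of (A).

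Near the disc the determinant is a nonvanishing factor times
\begin{align}
(\partial_z\zeta)^2=\Big(\frac{z^2}{\ell^2}+\epsilon\Big)\Big(\frac{4z^2}{\ell^2}+\epsilon\Big)^2.\label{e:det}
\end{align}
It has a sixth-order zero in $z$ on the disc, which lifts as $\epsilon$ turns on. The degeneracy is of finite order everywhere, including the edge.

\subsection{Examples}

Write the Schwarzschild metric in isotropic form, with lapse $N(r)$ and spatial metric $\psi(r)^4\delta_{ij}$. Near the interior of the disc, and near its edge, the lump is respectively
\begin{align}
ds^2&=-N^2dt^2+\psi^4\big[dx^2+dy^2+(db+4z^3dz/\ell^3)^2\big],& r^2&=\rho^2+(b+z^4/\ell^3)^2,\nonumber\\
ds^2&=-N^2dt^2+\psi^4\big[dx^2+dy^2+w\,\alpha^2\big],& r^2&=\rho^2+z^2w^3.
\end{align}

For the Kerr metric we use Boyer-Lindquist coordinates, with $x+iy=r\sin\theta\,e^{i\phi}$ and $Z=r\cos\theta$. Any $R_0>\max(2M,0)$ will do, and there is no restriction on the spin parameter $a$ or on the sign of $M$. Throughout the lump,
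\begin{align}
\big|R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big|=48M^2\,\big|\mathrm{Re}\,(r+ia\cos\theta)^{-6}\big|\le\frac{48M^2}{R_0^6}.
\end{align}

The smoothness argument used only the reflection symmetry. It applies equally to mirror-symmetric solutions with matter or a cosmological constant, such as the Kerr-Newman metric.

\section{Variations}\label{s:lens}

Suppose now that $\cG$ contains an element $L$ of determinant $-1$ but no reflection. By Sec.~\ref{s:sym} it is finite. The element $L$ is a rotation about some axis followed by the reflection in the perpendicular plane. The rotation has even order $2m$, since otherwise a power of $L$ would be a reflection. Replacing $L$ by a power prime to $2m$, and writing $Y=x+iy$, we can arrange that
\begin{align}
L(Y,Z)=(e^{i\pi/m}Y,\,-Z).
\end{align}

On the sphere $|Y|^2+|W|^2=1$ in $\mathbb C^2$ define the maps into $\mathbb C\times\R=\R^3$
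\begin{align}
Q(Y,W)=(Y,\ \mathrm{Re}\,W^m),\qquad \Phi=R_1\frac{Q}{|Q|^2}.
\end{align}
Since $|Q|\le1$, the map $\Phi$ takes values in the exterior. Multiplication of $(Y,W)$ by $e^{i\pi/m}$ generates a free, orientation-preserving action of $\mathbb Z_{2m}$, and $\Phi$ converts this generator into $L$. The pullback of the exterior metric therefore descends to the quotient.

With $W=|W|e^{i\vartheta}$ we have $\mathrm{Re}\,W^m=(1-|Y|^2)^{m/2}\cos m\vartheta$. So $Q$ is a local diffeomorphism wherever $\mathrm{Im}\,W^m\neq0$. The remaining set is a smooth surface apart from the circle $W=0$, and $Q$ immerses that surface because $Y$ is a coordinate on it. The zeros of $Q$ are $2m$ regular points that form a single orbit. Near each of them $\Phi$ is a diffeomorphism onto a neighborhood of infinity.

We thus have a lump on the lens space $S^3/\mathbb Z_{2m}$ with one point removed. Its metric and Riemann tensor are smooth because $\Phi$ is. The case $m=1$ is the antipodal identification of \cite{Kl1}, now available for any exterior that is symmetric under inversion. Together with Sec.~\ref{s:edge}, this proves the existence part of (B).

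\section{Obstructions}\label{s:obs}

The classical theorem can be proved by a maximum principle. That argument fails on a lump, since an invariant can have a maximum on $D$ merely because $\Phi$ folds back. We shall count each local geometry with a sign, so that the two sides of a fold cancel, and apply the maximum principle to whatever survives. The counting is a form of degree theory that remains usable when there are continuous symmetries.

\subsection{A signed measure}\label{s:meas}

Cover a given lump by finitely many sets $U_j$ with maps $\Phi_j:U_j\to V_j$ as in (iii). We take $U_0$ to be a region $r>R_1$ of the exterior $V_0$, with $\Phi_0$ the identity. For $j\geq1$ we take $\Phi_j(U_j)$ to have compact closure in $V_j$. No $V_j$ is flat on an open set, since flatness would spread by analyticity, through the overlaps, to the exterior.

Let $\cK$ consist of the zero jet and the jets of all frames over the closures of the $\Phi_j(U_j)$. This set is compact. By (S1), jets in $\cK$ that are close to zero occur only at distant points of $U_0$.

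A \emph{weight} is a measurable function $\sigma=\pm1$ on the orthonormal frames over $S\setminus D$ that is unchanged when a frame is rotated by $SO(3)$. For a function $u$ of the jet, set
\begin{align}
\mu(u)=\int_{S\setminus D}d\vol_h\int_{O(3)}dO\ \sigma(e)\,u(e),\label{e:mu}
\end{align}
where the inner integral runs over the frames at a point. This defines a signed measure on $\cK\setminus\{0\}$ that is finite away from zero and invariant under $SO(3)$.

Let $B$ be the vector field on the frame bundle that parallel transports a frame along the geodesic tangent to its first vector $e_1$. Call $u$ \emph{admissible} if it depends only on the jet, is smooth on the frames over a neighborhood of each closure of $\Phi_j(U_j)$, and vanishes at all sufficiently distant points. Call $\sigma$ \emph{balanced} if $\mu(Bu)=0$ for all admissible $u$. We claim that
\begin{align}
\sigma\ \text{balanced}\quad\Longrightarrow\quad\mu=0.\label{e:claim}
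\end{align}

There is an $s_0>0$ such that the flow of $B$ exists for $|s|\le s_0$ from all the frames under consideration. The components of the jet are analytic along this flow. By (S1), two flow lines whose jets agree at one value of $s$ then agree at all values. So the flow induces injective maps $\tau_s$ on $\cK$, with $\tau_s(0)=0$. They are continuous, because $\cK$ is a quotient of the compact space formed by these frames and a point at infinity. Each $\tau_s$ is therefore a homeomorphism onto its image.

Let $p$ be a smooth function of finitely many components of the jet that vanishes near the origin. For $|s|<s_0$ the function $u_s=p\circ\tau_s$ is admissible, and $\partial_su_s=Bu_s$. Balance gives $\mu(p\circ\tau_s)=\mu(p)$. Such functions $p$ determine the measure, so $\tau_s$ carries $\mu$ to itself and preserves its support. The support is also invariant under $SO(3)$. Thus if a frame at $q\in V_j$ has its jet in the support, then every point within a distance $s_0$ of $q$ has such a frame.

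We now use the field equations, in the form familiar from \cite{And,CM}. Put $\gamma=fh$. The twist form $f^2*_\gamma F$ is locally a differential $d\omega$. The pair $(f,\omega)$ is a harmonic map from $(V,\gamma)$ to the hyperbolic plane, and \cite{stef}
\begin{align}
R_{ij}(\gamma)=\tfrac12H_{ij},\qquad H_{ij}=f^{-2}(\partial_if\,\partial_jf+\partial_i\omega\,\partial_j\omega).
\end{align}
The energy density $\cE=\gamma^{ij}H_{ij}\ge0$ is a continuous function of the jet, and it vanishes on an open set only if the solution is flat. The target has negative curvature, so the Bochner formula \cite{ES} gives
\begin{align}
\Delta_\gamma\cE\ \ge\ 2R^{ij}H_{ij}=H^{ij}H_{ij}\ \ge\ \tfrac13\cE^2.\label{e:boch}
\end{align}

Suppose that the support of $\mu$ is not empty. Together with zero it is compact, and $\cE(0)=0$. So $\cE$ attains a maximum on the support, at the jet of a frame at some $q\in V_j$. We have seen that all nearby points are represented in the support, so $\cE$ has a local maximum at $q$. Then (\ref{e:boch}) forces $\cE(q)=0$, and hence $\cE=0$ near $q$. This contradicts the fact that $V_j$ is not flat, and (\ref{e:claim}) is proved.

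In applying (\ref{e:claim}) we shall use the following set. Take a small closed ball far out in $U_0$, and let $\mathcal A$ be the compact set of jets of the positively oriented frames over it. All the frames on $S\setminus D$ with jets in $\mathcal A$ lie at distant points, and they have finite positive measure. If $\sigma$ is balanced, it must take both signs on them.

To verify balance we shall find two-forms $\beta_j$ on the $V_j$ whose pullbacks agree almost everywhere on overlaps, and whose exterior derivatives pull back to the integrand of $\mu(Bu)$. For a $C^1$ map and a smooth form, $d\Phi^*\beta=\Phi^*d\beta$ holds in the sense of distributions. The pullbacks then make up one compactly supported two-form on $S$, and the integral of its exterior derivative is zero.

\subsection{Chiral fields}

Orient $S$, and let $\sigma(e)$ be the orientation of the frame $e$. With $e^1,e^2,e^3$ the dual frame, define on each $V_j$
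\begin{align}
\beta=\int_{O(3)}dO\ u(e)\,e^2\wedge e^3,\qquad\text{so that}\qquad d\beta=\int_{O(3)}dO\ (Bu)(e)\,e^1\wedge e^2\wedge e^3.
\end{align}
The second formula is checked at any point by using frame fields whose covariant derivatives vanish there. The form $\beta$ is preserved by all local symmetries, so its pullbacks agree off $D$. The pullback of $e^1\wedge e^2\wedge e^3$ is $\sigma(e)$ times the volume form of $S$. Hence $\sigma$ is balanced.

It follows that some negatively oriented frame has its jet in $\mathcal A$. By (S1) there is an orientation-reversing local symmetry between distant points, and by Sec.~\ref{s:sym} it extends to an element of $\cG$. This completes the proof of (B).

Chiral exteriors do exist. An example is an axisymmetric field with nonzero mass, angular momentum and mass octupole moment, which is provided by \cite{Bac}. The angular momentum rules out reflections in planes through the axis, and the octupole rules out the equatorial one. By the last paragraph of Sec.~\ref{s:sym} there is no element of determinant $-1$, and so no lump has this field.

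\subsection{Smooth folds}\label{s:fold}

Assume the hypotheses of (C), and take each $V_j$ to be orientable. The forms $v_j=\Phi_j^*\vol_{V_j}$ are smooth, and in local coordinates $v_j^2=\det h$. On an overlap $(v_i-v_j)(v_i+v_j)=0$. At any point at least one of these factors has a nonzero Taylor series. That factor is nonzero on a dense set nearby, and so the other factor vanishes nearby. Thus $v_i=\pm v_j$ with a locally constant sign. Since $S$ is simply connected, the $V_j$ can be oriented so that all the $v_j$ agree.

Let $\sigma$ be the sign of this common form relative to the orientation of $S$. It depends on the point but not on the frame. Define on each $V_j$
\begin{align}
X=\int_{O(3)}dO\ u(e)\,e_1,\qquad\text{so that}\qquad \mathrm{div}\,X=\int_{O(3)}dO\ (Bu)(e).\label{e:X}
\end{align}
The vector field $X$ is preserved by local symmetries. The forms $\beta_j=\iota_X\vol_{V_j}$ therefore have matching pullbacks, and $\sigma$ is balanced. But $\sigma$ is constant on $U_0$, so it cannot take both signs on the frames with jets in $\mathcal A$. This contradiction proves (C).

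\subsection{Mirror planes}

It remains to prove the necessity in (A). Let $S$ be simply connected, and suppose that $\cG$ contains no reflection. By (B) and Sec.~\ref{s:sym} the group $\cG$ is finite. So the exterior has no infinitesimal local symmetries. By (S3) and the overlaps, neither does any $V_j$.

Fix $q\in V_j$. By (S2), the local symmetries between points close to $q$ extend to a fixed ball about $q$. Those that move $q$ by at most a given small distance form a compact set, which by (S3) is finite. On a small enough ball they all come from the finite group $\Gamma_q$ that fixes $q$, and this group acts linearly in normal coordinates.

Call the fixed surface of a local reflection a \emph{mirror}. The mirrors near $q$ are the planes of the reflections in $\Gamma_q$. Let $\Pi$ be the product of linear forms defining these planes, one for each. An \emph{alternating orientation} is an orientation of the complement of the mirrors that flips across every mirror. On the ball there are exactly two, with volume forms $\pm\sgn(\Pi)\vol$. A local symmetry maps alternating orientations to alternating orientations. A local reflection preserves each of them, as is seen by comparing the two sides of its own mirror.

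We refine the cover so that each $V_j$ with $j\ge1$ is such a ball. There are no mirrors at distant points, so we may take $U_0$ to have none. Choose an alternating orientation on each $V_j$, and let $o_j$ be its pullback. This is defined almost everywhere on $U_j$.

We claim that $o_i=\pm o_j$ on overlaps, with a locally constant sign. This is clear off $D$. Near a point of $D\setminus D_1$ the surface $D$ has two sides. On each side $\Phi_j=\varphi_\pm\circ\Phi_i$ for a single local symmetry $\varphi_\pm$, by (S2) and analyticity. Both relations hold on $D$ by continuity, so $\varphi_-^{-1}\varphi_+$ fixes $\Phi_i(D)$ pointwise. This image is a $C^1$ surface by (ii). Hence $\varphi_-^{-1}\varphi_+$ is the identity or a reflection, and in both cases it preserves the alternating orientation. The sign is therefore the same on the two sides. The set $D_1$ does not disconnect any connected open set, so the claim follows.

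Since $S$ is simply connected, we can choose the orientations so that all the $o_j$ agree. Let $\sigma$ be their sign relative to the orientation of $S$. We use the vector field (\ref{e:X}) again, now with $\beta_j=\pm\sgn(\Pi)\,\iota_X\vol$.

These forms are discontinuous, but the mirrors contribute nothing to their exterior derivatives. Indeed $X$ is invariant under each reflection, so it is tangent to each mirror and $X(\Pi)=O(\Pi)$. For $\eta>0$,
\begin{align}
d\Big[\tanh\Big(\frac\Pi\eta\Big)\iota_X\vol\Big]=\Big[\tanh\Big(\frac\Pi\eta\Big)\mathrm{div}\,X+\frac{X(\Pi)}{\eta\cosh^2(\Pi/\eta)}\Big]\vol.
\end{align}
The last term is uniformly bounded, and it tends to zero pointwise as $\eta\to0$. We pull this identity back and pass to the limit by dominated convergence. The result is that $\sigma$ is balanced. Once again $\sigma$ is constant on $U_0$, which is impossible. This completes the proof of (A).

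\section{Physics topics}

We begin with the geodesics of the lumps of Sec.~\ref{s:edge}. As in \cite{Hol,Hol2}, we can trade the degeneracy for a metric that is nondegenerate but only Lipschitz. Near the edge we use $\zeta$ as a coordinate, and the metric is just $\hat g$. Near the interior of the disc, Gaussian normal coordinates give
\begin{align}
ds^2=dn^2+k_{ab}(|n|,y)\,dy^ady^b,
\end{align}
where $k$ is smooth in its arguments and independent of $y^0=t$. The geodesic equation contains $\sgn(n)$, which at $n=0$ may take any value $\varsigma\in[-1,1]$. With this standard reading, $C^1$ solutions exist for all initial data \cite{Ste}. A geodesic that meets the disc transversally passes through it uniquely. We do not claim uniqueness for one that meets it tangentially.

Let $v$ be the tangent vector and $E=-g(\partial_t,v)$. By the geodesic equation, the derivatives of $g(v,v)$ and $E$ are proportional to $d|n|/d\lambda-\varsigma\,dn/d\lambda$, where $\varsigma=\sgn(n)$ off the disc. This expression vanishes for almost all $\lambda$, since $dn/d\lambda=0$ almost everywhere on $n=0$. So both quantities are conserved. Then
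\begin{align}
f\,(dt+A)(v)^2+h(v,v)=g(v,v)+2E^2/f
\end{align}
is bounded, because $f$ is bounded below. The left side is the squared speed in a complete Riemannian metric. Over a finite range of $\lambda$ the geodesic therefore stays in a compact part of the tangent bundle, and it can be extended. Every timelike, null or spacelike geodesic is complete.

Next we turn to the question in \cite{Hol} of whether one lump can be produced locally. Let $\hat g$ be a smooth, static, spherically symmetric fluid star on $\R^4$, with its matter inside $r<R_0$. In (\ref{e:sub}) we make the replacements
\begin{align}
b\ \to\ b_1(t/T)\,b,\qquad \epsilon\ \to\ \epsilon+\epsilon_1(t).
\end{align}
Here $b_1$ rises smoothly from 0 to 1 on $[0,1]$ and is constant elsewhere. The smooth function $\epsilon_1$ vanishes for $t\ge-\ell$, is positive for $t<-\ell$, and exceeds 2 for $t\le-2\ell$. The new $b$ is still supported in the interior of the set where the new $\epsilon$ vanishes. The two smoothness arguments of Sec.~\ref{s:edge} thus apply unchanged, and $G_{\mu\nu}=8\pi T_{\mu\nu}$ holds everywhere with smooth tensors on both sides. For large $T$ the surface $Z=b_1b$ is timelike.

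This solution is the ordinary star for $t\le-2\ell$ and the static vacuum lump for $t\ge T$. In between, the disc appears and the fluid disappears into it from both sides. The topology does not change, and outside a fixed ball the metric is Schwarzschild at all times. So the Einstein equations permit the local production of a single lump. They do not predict it, since the time $T$ and the shape $b$ are free.

Whether a degeneracy surface should count as empty is debated. In nondegenerate coordinates the extrinsic curvature jumps across it, and \cite{Fen,BGV} conclude that it carries a thin shell, while \cite{Hol,Dim} regard it as free of matter. We have adopted the criterion of \cite{Hol}, that the smooth metric solve the equations with finite and continuous invariants. On the thin-shell reading, the lumps of Sec.~\ref{s:edge} are discs of the type in \cite{PL}, but of finite radius. We make no claim about the energy conditions for such a shell, or about stability. The statements (A), (B) and (C) do not depend on which reading is preferred.

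The edge does bring one new feature. The complement of the disc is connected, so a continuous square root of (\ref{e:det}) has a single sign there. It then behaves as $|z|^3$ across the disc and is not smooth. The metric is smooth all the way around the edge, but it has no smooth tetrad there. The argument of Sec.~\ref{s:fold} shows why this must happen, since a smooth volume form pulled back from the ordinary solutions would make the exterior flat. Whether a localized lump can exist on $\R^4$ thus depends on taking the metric, rather than the tetrad, as the field that is required to be smooth.

\begin{thebibliography}{99}
\bibitem{EP} A.~Einstein and W.~Pauli, Ann.\ Math.\ \textbf{44}, 131 (1943).
\bibitem{Lich} A.~Lichnerowicz, \emph{Th\'eories relativistes de la gravitation et de l'\'electromagn\'etisme} (Masson, 1955).
\bibitem{And} M.~T.~Anderson, ``On stationary vacuum solutions to the Einstein equations,'' Ann.\ Henri Poincar\'e \textbf{1}, 977 (2000), arXiv:gr-qc/0001091.
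\bibitem{Hol} B.~Holdom, ``Nonsingular solutions to the Einstein equations on piecewise-Lorentzian manifolds,'' arXiv:2306.07382.
\bibitem{Hol2} B.~Holdom, ``Cosmologies with turning points,'' arXiv:2302.10716.
\bibitem{Kl1} F.~R.~Klinkhamer, ``A new type of nonsingular black-hole solution in general relativity,'' Mod.\ Phys.\ Lett.\ A \textbf{29}, 1430018 (2014), arXiv:1309.7011.
\bibitem{Kl2} F.~R.~Klinkhamer, ``On a soliton-type spacetime defect,'' arXiv:1811.01078.
\bibitem{Kl3} F.~R.~Klinkhamer, ``Defect wormhole: A traversable wormhole without exotic matter,'' arXiv:2301.00724.
\bibitem{Dim} J.~Dimaschko, ``Degenerate geometries as matter-free physical configurations in general relativity: three examples,'' arXiv:2606.08022.
\bibitem{Hor} G.~T.~Horowitz, ``Topology change in classical and quantum gravity,'' Class.\ Quantum Grav.\ \textbf{8}, 587 (1991).
\bibitem{BL} J.~Bi\v{c}\'ak and T.~Ledvinka, ``Relativistic disks as sources of the Kerr metric,'' Phys.\ Rev.\ Lett.\ \textbf{71}, 1669 (1993).
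\bibitem{PL} C.~Pichon and D.~Lynden-Bell, ``New sources for Kerr and other metrics: rotating relativistic disks with pressure support,'' arXiv:astro-ph/9605037.
\bibitem{MzH} H.~M\"uller zum Hagen, ``On the analyticity of stationary vacuum solutions of Einstein's equation,'' Proc.\ Camb.\ Phil.\ Soc.\ \textbf{68}, 199 (1970).
\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I (Interscience, 1963), Chs.~I and VI.
\bibitem{Nom} K.~Nomizu, ``On local and global existence of Killing vector fields,'' Ann.\ Math.\ \textbf{72}, 105 (1960).
\bibitem{Gro} M.~Gromov, ``Rigid transformations groups,'' in \emph{G\'eom\'etrie diff\'erentielle}, Travaux en Cours \textbf{33} (Hermann, 1988), p.~65.
\bibitem{Bar} R.~Bartnik, ``The mass of an asymptotically flat manifold,'' Commun.\ Pure Appl.\ Math.\ \textbf{39}, 661 (1986).
\bibitem{Whi} H.~Whitney, ``Differentiable even functions,'' Duke Math.\ J.\ \textbf{10}, 159 (1943).
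\bibitem{CM} J.~Cortier and V.~Minerbe, ``On complete stationary vacuum initial data,'' arXiv:1402.0690.
\bibitem{stef} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed.\ (Cambridge University Press, 2003), Ch.~18.
\bibitem{ES} J.~Eells and J.~H.~Sampson, ``Harmonic mappings of Riemannian manifolds,'' Amer.\ J.\ Math.\ \textbf{86}, 109 (1964).
\bibitem{Bac} T.~B\"ackdahl, ``Axisymmetric stationary solutions with arbitrary multipole moments,'' arXiv:gr-qc/0612043.
\bibitem{Ste} R.~Steinbauer, ``Every Lipschitz metric has $C^1$-geodesics,'' Class.\ Quantum Grav.\ \textbf{31}, 057001 (2014).
\bibitem{Fen} J.~C.~Feng, ``Smooth metrics can hide thin shells,'' arXiv:2308.11885.
\bibitem{BGV} J.~Baines, R.~Gaur and M.~Visser, ``Defect wormholes are defective,'' Universe \textbf{9}, 452 (2023).
\end{thebibliography}

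\end{document}
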